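\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spn}{span}

\title[Conserved species take every steady-state value]{In a weakly reversible mass-action system,\\ a species in a conservation law takes every steady-state value}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
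Absolute concentration robustness (ACR) means that all positive steady states of a mass-action system agree in one coordinate. Peng, Deng, Zou and Li recently showed that, in a weakly reversible system, a species involved in a conservation law cannot be robust: its steady-state concentration has infimum $0$ and supremum $+\infty$. Their proof combines a uniform a priori bound, a rescaling of the linkage classes and the existence theorem of Boros. We give a proof of less than a page that needs none of the three, and that shows that every positive concentration is attained. We hold the species at the desired value and solve the equations of the other species; the conservation law then gives the remaining equation. Brouwer's fixed point theorem is the only result quoted in the proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reaction network on species $X_1,\dots,X_n$, with mass-action kinetics and positive rate constants. Following Shinar and Feinberg \cite{SF10}, the system is said to have \emph{absolute concentration robustness} (ACR) in $X_i$ when positive steady states exist and all of them share one value of $x_i$. Of particular interest is the case in which $X_i$ takes part in a conservation law, that is, in which the unit vector $e_i$ is outside the stoichiometric subspace $S$. Such robustness is called \emph{nontrivial} in \cite{PDZL26}.

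Complex-balanced systems cannot have nontrivial ACR, because the logarithms of their positive steady states fill a translate of $S^\perp$ \cite{HJ72}. Peng, Deng, Zou and Li \cite[Theorem~1.1]{PDZL26} extended this conclusion to all weakly reversible systems, by proving that $x_i$ has infimum $0$ and supremum $+\infty$ over the positive steady states. They bound the steady states in one compatibility class, uniformly over all rescalings of the linkage classes. They then apply the existence theorem of Boros \cite{Bor19} to each rescaled system and transport the resulting points back to the original system. This is the only earlier proof that we know. The theorem of Boros is itself a substantial result. It is proved in \cite{Bor19} by building on \cite{DFJN11}, and again in \cite{OAI26} through the construction of invariant polytopes.

We give a direct proof, which yields a somewhat stronger statement.

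\begin{theorem}\label{thm:main}
Let $G$ be a weakly reversible network with rate constants $\kappa>0$, and suppose that $e_i\notin S$. Then for every $c>0$ there is a positive steady state with $x_i=c$. In particular, the set $E_\kappa$ of positive steady states satisfies
\[
\inf_{x\in E_\kappa}x_i=0,\qquad \sup_{x\in E_\kappa}x_i=+\infty .
\]
\end{theorem}

\begin{corollary}[\cite{PDZL26}]\label{cor:acr}
If a weakly reversible mass-action system has ACR in $X_i$, then $e_i\in S$.
\end{corollary}

The idea is to prescribe $x_i$ instead of a compatibility class. Since $e_i\notin S$, the $i$-th steady-state equation follows from the others, so it is enough to solve $n-1$ equations in the $n-1$ remaining concentrations. If these had no solution, Brouwer's theorem would give, on every sphere about the origin in logarithmic coordinates, a point where the vector field is directed radially outward (Section~\ref{sec:proof}). Weak reversibility forbids this in the limit of large radius, because a reaction that pushes outward is outweighed by a reaction on its return path (Section~\ref{sec:sign}).

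The individual tools are not new. The comparison of monomials in Lemma~\ref{lem:sign} is a version of Step~1 in the proof of \cite[Proposition~3.1]{PDZL26}, and goes back to \cite{And11,CNP13,GMS14}. Absorbing a species into the rate constants is the projection technique of \cite{And11,GMS13}, and the interplay between fixed concentrations and conservation laws is familiar from the theory of chemostats \cite{PE14}. Brouwer's theorem is applied in logarithmic coordinates in \cite{DFJN11,Bor19}, and the self-map of the ball that we use is the textbook one for finding zeros of vector fields \cite[\S9.1]{Eva10}. The simplification comes from two choices: fixing $x_i$, and testing the field against the \emph{limiting} direction of the fixed points. The second choice removes the need for a domain on whose boundary the field points inward, whose construction is the main difficulty in \cite{Bor19}.

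\section{Setting}\label{sec:setting}

We keep the notation of \cite{PDZL26}. A network $G$ is a finite directed graph whose vertices, the \emph{complexes}, are points of $\Z^n_{\ge0}$, and whose edges $r\colon y_r\to y'_r$, with $y_r\ne y'_r$, are the \emph{reactions}. Put $\Delta_r=y'_r-y_r$ and $S=\spn\{\Delta_r\}$. The network is \emph{weakly reversible} if for each reaction $r$ there is a directed path from $y'_r$ back to $y_r$. Equivalently, each connected component of the graph (each linkage class) is strongly connected.

For rate constants $\kappa_r>0$ and $x\in\R^n_{>0}$, set
\[
f_\kappa(x)=\sum_r\kappa_r\,x^{y_r}\Delta_r\in S,
\qquad
E_\kappa=\{x\in\R^n_{>0}:f_\kappa(x)=0\}.
\]
Here $x^y=\exp(y\cdot\log x)$. On vectors, $\log$ and $\exp$ are taken coordinate by coordinate, and $|\cdot|$ is the Euclidean norm.

\begin{definition}
We say that $(G,\kappa)$ has ACR in $X_i$ if the set $\{x_i:x\in E_\kappa\}$ has exactly one element.
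\end{definition}

The one result that we quote is the following.

\begin{theorem}[Brouwer]\label{thm:brouwer}
A continuous map from a closed ball in a finite-dimensional Euclidean space to itself has a fixed point.
\end{theorem}

\section{The sign of the field in a limiting direction}\label{sec:sign}

\begin{lemma}\label{lem:sign}
Let $G$ be weakly reversible and $\kappa>0$. Suppose that $x^{(j)}\in\R^n_{>0}$, $R_j\to\infty$ and $R_j^{-1}\log x^{(j)}\to v\in\R^n$. Then $v\cdot f_\kappa(x^{(j)})\le0$ for all large $j$.
\end{lemma}

\begin{proof}
Let $r$ be a reaction with $v\cdot\Delta_r>0$. Along a directed path from $y'_r$ back to $y_r$, the quantity $v\cdot y$ must decrease at some step. Let $s$ be the first reaction of the path at which it does. Then
\begin{equation}\label{eq:endo}
v\cdot\Delta_s<0\qquad\text{and}\qquad v\cdot y_s>v\cdot y_r ,
\end{equation}
the latter because $v\cdot y_s\ge v\cdot y'_r>v\cdot y_r$. Therefore
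\[
\frac{(x^{(j)})^{y_r}}{(x^{(j)})^{y_s}}
=\exp\Big(R_j\big(v\cdot(y_r-y_s)+o(1)\big)\Big)\longrightarrow0 .
\]
So each positive term of the finite sum $v\cdot f_\kappa(x^{(j)})=\sum_r\kappa_r\,(v\cdot\Delta_r)\,(x^{(j)})^{y_r}$ is negligible compared with one of the negative terms. Hence the sum is nonpositive for large $j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c>0$. Let $H=\{u\in\R^n:u_i=0\}$, and let $\pi\colon\R^n\to H$ replace the $i$-th coordinate by $0$. For $u\in H$ define
\[
x(u)=\exp\big(u+(\log c)\,e_i\big),\qquad g(u)=\pi f_\kappa(x(u))\in H .
\]
It suffices to find a zero of $g$. Indeed, if $g(u)=0$, then $f_\kappa(x(u))$ is a multiple of $e_i$ that lies in $S$, and so it vanishes. Thus $x(u)$ is a positive steady state, and its $i$-th coordinate is $c$.

Suppose that $g$ has no zero. For each integer $R\ge1$, the map $u\mapsto R\,g(u)/|g(u)|$ is then continuous and sends the ball $\{u\in H:|u|\le R\}$ to itself. By Theorem~\ref{thm:brouwer} it has a fixed point $u_R$:
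\[
\frac{u_R}{R}=\frac{g(u_R)}{|g(u_R)|}.
\]
Let $R\to\infty$ along a subsequence on which these unit vectors converge, say to $v\in H$. Since $v_i=0$,
\[
\frac{v\cdot f_\kappa(x(u_R))}{|g(u_R)|}=\frac{v\cdot g(u_R)}{|g(u_R)|}\longrightarrow|v|^2=1 .
\]
But $R^{-1}\log x(u_R)\to v$, so by Lemma~\ref{lem:sign} the left-hand side is eventually nonpositive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acr}]
When $e_i\notin S$, the set $\{x_i:x\in E_\kappa\}$ is all of $(0,\infty)$.
\end{proof}

This completes the proof. Nothing in the rest of the paper is needed for it.

\begin{remark}\label{rem:boros}
If one is willing to quote the theorem of Boros (Proposition~\ref{prop:boros} below), as \cite{PDZL26} does, then the first paragraph of the proof is essentially all that is required. Delete $X_i$ from every complex, give reaction $r$ the rate constant $\kappa_r c^{(y_r)_i}$, and merge reactions that now coincide by adding their constants. No reaction becomes a loop, as $e_i\notin S$. Return paths project to return paths, so the new network is weakly reversible. Its mass-action field, as a function of the logarithms of the concentrations, is $g$. Any positive steady state of the new system therefore gives a zero of $g$.
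\end{remark}

\begin{remark}\label{rem:several}
Several concentrations can be prescribed at once. If $I\subseteq\{1,\dots,n\}$ satisfies $S\cap\spn\{e_i:i\in I\}=\{0\}$, then for any numbers $c_i>0$ there is $x\in E_\kappa$ with $x_i=c_i$ for all $i\in I$. The proof is the same, with $H=\{u:u_i=0\text{ for }i\in I\}$, with $\pi$ the orthogonal projection onto $H$, and with $x(u)=\exp(u+\sum_{i\in I}(\log c_i)e_i)$.
\end{remark}

\begin{remark}\label{rem:endo}
All that we used about $G$ is that, for every $v$ and every reaction $r$ with $v\cdot\Delta_r>0$, some reaction $s$ satisfies \eqref{eq:endo}. Networks with this property are called \emph{endotactic} \cite{CNP13,GMS14}. Theorem~\ref{thm:main} and Corollary~\ref{cor:acr} thus hold for all endotactic networks.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}[Failure without return paths]
Take the network $B\to A$, $A+B\to2B$ of \cite{SF10}, with rate constants $\kappa_1,\kappa_2$. The total $a+b$ is conserved. Holding $a=c$ leaves the equation $(\kappa_2c-\kappa_1)\,b=0$, which has a positive solution only for $c=\kappa_1/\kappa_2$. For larger $c$, the conclusion of Lemma~\ref{lem:sign} fails as $b\to\infty$, and for smaller $c$ it fails as $b\to0$.
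\end{example}

\begin{example}[Why the limiting direction is used]
Take
\[
X\rightleftharpoons X+A,\qquad 2A\rightleftharpoons 2A+B,
\]
with rate constant $2$ for $2A\to2A+B$ and $1$ for the other reactions. Here $e_X\notin S$. Holding $X$ at concentration $1$ gives $g(u)=(1-a,\;a^2(2-b))$, where $u=(\log a,\log b)$. At $u=(t,\log\frac32)$,
\[
u\cdot g(u)=t\,(1-e^t)+\tfrac12\,e^{2t}\log\tfrac32 ,
\]
which is positive for large $t$. So on no large circle does $g$ point inward everywhere. An obstruction of this kind is what leads Boros to replace the ball by a truncated one \cite[Section~7]{Bor19}. The limiting direction $v=(1,0)$ does not see the offending term, and $v\cdot g(u)=1-e^t<0$ for $t>0$, as Lemma~\ref{lem:sign} predicts.
\end{example}

\section{Discussion}\label{sec:discussion}

Any proof of Theorem~\ref{thm:main}, even in the infimum and supremum form, must contain or quote an existence argument. To see this, add one copy of a new species to every complex of a weakly reversible network. The theorem applies to the new species, and shows that the original system has a positive steady state. In our proof the existence argument consists of Lemma~\ref{lem:sign} and one paragraph of Section~\ref{sec:proof}. A few more lines recover the full theorem of Boros, which serves as an input in \cite{PDZL26}.

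\begin{proposition}[Boros \cite{Bor19}]\label{prop:boros}
Let $G$ be weakly reversible, $\kappa>0$ and $b\in\R^n_{>0}$. Then $E_\kappa$ meets $b+S$.
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be the orthogonal projections onto $S$ and $S^\perp$, and put
\[
g(u)=f_\kappa(\exp u)+Q(b-\exp u),\qquad u\in\R^n .
\]
The two summands lie in $S$ and $S^\perp$ respectively, so a zero $u$ of $g$ gives $\exp u\in E_\kappa\cap(b+S)$. If there is no zero, then as in Section~\ref{sec:proof} we find points $u_R$ and a unit vector $v$ with $u_R/R=g(u_R)/|g(u_R)|\to v$ along a subsequence. Applying $P$ and pairing with $v$ gives
\[
\frac{v\cdot f_\kappa(\exp u_R)}{|g(u_R)|}\longrightarrow|Pv|^2 ,
\]
so $Pv=0$ by Lemma~\ref{lem:sign}. Hence $v\cdot g(u_R)=\sum_k v_k\big(b_k-(\exp u_R)_k\big)$. Now $(\exp u_R)_k$ tends to $\infty$ when $v_k>0$ and to $0$ when $v_k<0$, so this sum is eventually negative. That contradicts $v\cdot g(u_R)/|g(u_R)|\to1$.
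\end{proof}

The final sign computation is the one in Step~3 of the proof of \cite[Proposition~3.1]{PDZL26}. By Remark~\ref{rem:endo}, Proposition~\ref{prop:boros} also holds for endotactic networks. This was known for two species \cite{CNP13} and for strongly endotactic networks \cite[Corollary~8.12]{GMS14}; we have not found the general case in the literature.

The uniform bound of \cite[Proposition~3.1]{PDZL26} gives information on the location of steady states that is of independent interest. Our argument bypasses that bound and does not reprove it.

\subsection*{Formal verification}
The proofs in this paper have not been machine-checked.

\subsection*{Statement on the use of AI tools}
The arguments and the text of this paper were produced by an AI model.

\end{document}
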